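\documentclass{amsart}
\usepackage{amssymb}
\def \d{\delta}
\def \bZ{{\bf Z}}
\def \bQ{{\bf Q}}
\def \bC{{\bf C}}
\def \bA{{\bf A}}
\def \bP{{\bf P}}
\def \bT{{\bf T}}
\def \Fp{\bar{\bf F}_p}
\def \cO{\mathcal O}
\def \cA{\mathcal A}
\def \cE{\mathcal E}
\def \cG{\mathcal G}
\def \cJ{\mathcal J}
\def \cM{\mathcal M}
\def \cP{\mathcal P}
\def \cU{\mathcal U}
\def \cV{\mathcal V}
\def \cW{\mathcal W}
\def \Cas{{\sf C}}
\def \bi{{\bf i}}
\def \ra{\rightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Differential eigenforms over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
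\subjclass[2020]{11F41, 11F85, 14G35}

\begin{abstract}
We study Hecke eigenvectors among Buium's $\d$-modular forms on Hilbert and
quaternionic modular varieties over a totally real field $F\neq\bQ$. When $p$
splits completely in $F$, we attach a $\d$-modular form of order $2$ to every
classical form of weights at least $2$. We also characterize all Hecke-finite
$\d$-modular forms by differential equations, and deduce that their eigenvalues
are classical. When $p$ is inert, we show that arithmetic jet spaces of Shimura
curves are generically open subspaces of Shimura varieties of higher dimension.
In odd degree this turns Hilbert eigenforms, including those of weight one, into
$\d$-eigenforms on a curve.
\end{abstract}
\maketitle

\section{Introduction}

A $\d$-{\it modular form} \cite{difmod} may depend on the Fermat quotients
$\d t=(\phi(t)-t^p)/p$, $\d^2t,\dots$ of the moduli $t$, and not only on the
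moduli themselves. In \cite{eigen} Buium attached to a newform $f$ of weight $2$
a Hecke eigenform $f^{\sharp}$ of this kind, of weight $0$ and order $2$. It is
obtained by mapping the modular curve to its Jacobian and applying a
$\d$-character \cite{char}. It is a sort of primitive of $f$ which, unlike
Serre's $p$-adic primitive, is regular on the supersingular disks. Buium asked
for an extension to higher weight. He also asked whether classical forms, the
forms $f^{\sharp}$ and isogeny covariant forms account for all $\d$-eigenforms.

We take up both problems over a totally real field $F\neq \bQ$. For Shimura
curves over $F$, analogues of Buium's constructions were given by Banerjee
\cite{ban} and Banerjee--Saha \cite{BS}. In dimension at least $2$, for instance
on a Hilbert modular variety, the Albanese variety is zero and $\d$-characters
give nothing. Nevertheless $f^{\sharp}$ exists, in every dimension and for all
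weights at least $2$, if $p$ splits completely in $F$ (Theorem \ref{sharp}). For
such $p$ we also describe all $\d$-eigenforms, of any order and weight. Up to an
isogeny covariant factor they are sums of iterated Eichler integrals of
classical vector valued forms. In particular their eigenvalues are classical and
the eigenspaces have finite dimension (Theorem \ref{class}).

Inert primes lead to $\d$-eigenforms of a quite different nature. Let $d=[F:\bQ]$
be odd, and consider a Shimura curve whose quaternion algebra splits at all
finite places. Its jet space of order $d-1$ has dimension $d$. We show that,
after a divisor is removed from its special fiber, this jet space {\it is an
open subspace of the Hilbert modular variety}, compatibly with Hecke
correspondences (Theorem \ref{inert}). Thus Hilbert modular forms in $d$
variables are $\d$-modular forms in one variable. This includes forms of weight
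one, which have no Jacquet--Langlands transfer to the curve.

Our construction of $f^{\sharp}$ uses the congruence relation at each prime above
$p$ (cf. \cite{nek}). It produces a zero cycle made of ``boxes'' inside residue
polydisks, over which $f$ can be integrated. This combines Coleman's tiny
integrals \cite{col} with the product cycles used over $\bC$ by Fornea
\cite{for}; see \cite{LZ} for related cohomological questions. For the
classification we restrict to supersingular points, following Serre and Howe
\cite{howe}. There we use the principle, due to Dospinescu--Pa\v{s}k\=unas--Schraen
\cite{DPS} and Pan \cite{pan}, that Hecke eigenvalues control the infinitesimal
character. At canonical lifts this bounds the weight, so every operator that
raises the weight enough must kill the form. The rigid analytic view of jet
spaces also appears in \cite{DS}. Shimura varieties of different signatures have
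been compared in characteristic $p$ by Helm \cite{helm} and Tian--Xiao \cite{TX},
and through Igusa stacks and perfectoid towers in \cite{vHS, jiang}. We borrow
from \cite{helm, TX} the idea of changing the signature by changing a
Dieudonn\'e lattice. Our new point is that jets supply the missing Hodge lines
in characteristic zero.

Section 2 contains the definitions and statements, and Section 3 the facts we
need about Shimura varieties. Section 4 constructs $f^{\sharp}$. Sections 5 and 6
give the classification. Section 7, which is independent of Sections 4--6, treats
inert primes.

\section{Main concepts}

\subsection{Shimura varieties}
Fix a prime $p\geq 5$. Let $R=W(\Fp)$ and $K=R[1/p]$. Let $C$ be the completion
of an algebraic closure $\bar K$, and fix a field isomorphism $C\simeq\bC$.

To have moduli spaces we use unitary models. Let $F$ be totally real of degree
$d\geq 2$ and unramified at $p$. Let $E/F$ be a CM extension with
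$p\cO_E=v\bar v$, where $v$ and $\bar v$ are coprime ideals. Let
$\tau_0,\dots,\tau_{d-1}:E\ra K$ be the embeddings sending $v$ into $pR$. Let $V$
be a Hermitian plane over $E$ of signature $(s_j,2-s_j)$ at $\tau_j$, and assume
that
\[\Sigma:=\{j\ |\ s_j=1\}\]
is not empty. Let $G$ be the group of similitudes of $V$ with rational
multiplier. Its derived group $G^1$ is the norm one group of a quaternion algebra
over $F$. Every quaternion algebra that is split above $p$ and not totally
definite arises in this way.

For a sufficiently small compact open $U\subset G(\bA_f^p)$, let $X=X_U$ be
Kottwitz's smooth $R$-scheme \cite{kot}. It classifies abelian schemes $A$ of
dimension $2d$ with an $\cO_E$-action of signature $s$, a prime to $p$
polarization and a $U$-level structure. The components of $X_{\bC}$ are quotients
of a product of $|\Sigma|$ upper half planes by congruence subgroups of $G^1$.
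They are Hilbert modular varieties when $G^1=SL_2/F$.

Let $H_j$ be the $\tau_j$-summand of $H^1_{dR}(A/X)$. It has rank $2$, and its
Hodge subbundle $\omega_j$ has rank $s_j$. The sum of the $H_j$ is the
Dieudonn\'e crystal of $\cG:=A[v^{\infty}]$. The Kodaira--Spencer map is an
isomorphism
\begin{equation}\label{KS}
\bigoplus_{j\in\Sigma}\omega_j^2\otimes(\det H_j)^{-1}\simeq\Omega^1_{X/R}.
\end{equation}

\subsection{$\d$-modular forms}
Let $J^r$ be the $p$-jet space of $X$ of order $r$ \cite{char}. It is a smooth
formal $R$-scheme, and $J^0=\hat X$ is the $p$-adic completion of $X$. If $t$ is a
tuple of \'etale coordinates on $X$, then $J^r$ is locally the formal affine space
over $\hat X$ with coordinates $\d t,\dots,\d^rt$. For $0\leq i\leq r$ there is a
map $\phi^i:J^r\ra\hat X$ lifting the $p^i$-power Frobenius. We write $J^r_K$ for
the rigid generic fiber. The functions $\phi^i(t)$ are \'etale coordinates on it.

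A {\it weight} is a family of integers $w=(w_{ij})$ with $0\leq i\leq r$ and
$j\in\Sigma$. A {\it coefficient bundle} $\cV$ is a tensor product of integral
powers of the $\det H_j$ and of symmetric powers of the $H_j$ with
$j\notin\Sigma$. The space of $\d$-{\it modular forms} of order $r$ is
\[M^r(w,\cV):=H^0(J^r,\omega^w\otimes\cV)\otimes K
=H^0(J^r_K,\omega^w\otimes\cV),\qquad
\omega^w:=\bigotimes_{i,j}\phi^{i*}\omega_j^{w_{ij}}.\]
A {\it classical weight} $k=(k_j)$ is one with $w_{0j}=k_j$ and $w_{ij}=0$ for
$i>0$. The elements of $M^0(k,\cV)$ are the {\it classical forms}.

\subsection{$\d$-eigenforms}
The group $G(\bA_f^p)$ acts on the tower of the $X_U$, on its jet spaces and on
all the above bundles. This defines Hecke operators on $M^r(w,\cV)$. For primes
$\mathfrak q$ of $F$ outside a finite set we have the operator $T(\mathfrak q^2)$
given by the double coset of
${\rm diag}(\varpi_{\mathfrak q},\varpi_{\mathfrak q}^{-1})$ in
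$SL_2(F_{\mathfrak q})$. Let $\bT$ be the polynomial $\bZ_p$-algebra on these
operators.

A $\d$-{\it eigenform} is a nonzero eigenvector of $\bT$ in
$M^r(w,\cV)\otimes\bar K$. Every eigenvector of the spherical Hecke algebra of
$G$ is one. A form is {\it Hecke-finite} if it lies in a finite dimensional
$\bT$-stable subspace.

\subsection{Covariant operators}\label{cov}
Assume that $p$ splits completely in $F$. Then $X$ descends to $\bZ_p$, so we may
view the $\phi^i$ as $R$-morphisms. The crystalline Frobenius gives horizontal
isomorphisms $\phi^{i*}H_j\simeq H_j$ on $J^r_K$. For $j\in\Sigma$ the bundle $H_j$
therefore contains $r+1$ lines $\omega_{ij}:=\phi^{i*}\omega_j$. Near any point,
horizontal bases of the $H_j$ turn these lines into maps $z_{ij}$ to $\bP^1$. By
\eqref{KS} the $z_{ij}$ are local coordinates.

These charts are unique up to $\prod_jGL_2$, and in them $\omega^w\otimes\cV$ is a
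homogeneous bundle. An equivariant algebraic differential operator between
homogeneous bundles is an equivariant linear map on their jet bundles. Hence it
defines an operator on $J^r_K$ that commutes with $G(\bA^p_f)$. We use three
such operators.

1) Multiplication by $\Delta_{ilj}:=z_{ij}-z_{lj}$, that is, by the pairing
$\omega_{ij}\otimes\omega_{lj}\ra\det H_j$. It lowers $w_{ij}$ and $w_{lj}$ by $1$.
The $\Delta_{ilj}$ are the analogues of the isogeny covariant forms $f^r$ of
\cite{difmod} and their Frobenius twists. Set
$\Delta:=\prod_{j\in\Sigma}\prod_{i<l}\Delta_{ilj}$.

2) Bol's operator $B_{ij}:=(\partial/\partial z_{ij})^{1-w_{ij}}$, defined if
$w_{ij}\leq 0$. It replaces $w_{ij}$ by $2-w_{ij}$.

3) The Casimir operator $\Cas_j$ of the $j$-th copy of $\mathfrak{sl}_2$, for
$j\in\Sigma$. We normalize it to act on ${\rm Sym}^n$ by $(n+1)^2$. On sections
of weight $m$ on a single $\bP^1$ it acts by $(m-1)^2$.

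The first two operators twist $\cV$ by a power of $\det H_j$. They commute with
the third.

\begin{definition}
A form $g\in M^r(w,\cV)$ is {\it pluriharmonic} if all $w_{ij}\leq 0$ and
$B_{ij}B_{lj}g=0$ for all $j\in\Sigma$ and all $i\neq l$.
\end{definition}

\subsection{Results for split primes}

\begin{theorem}\label{sharp}
Assume that $p$ splits completely in $F$ and that $k_j\geq 2$ for all
$j\in\Sigma$. There is an injective linear map
\[M^0(k,\cV)\ra M^2\Big(2-k,\ \cV\otimes\bigotimes_{j\in\Sigma}
(\det H_j)^{k_j-1}\Big),\qquad f\mapsto f^{\sharp},\]
which commutes with all Hecke operators prime to $p$. In particular the
differential forms of top degree on $X_K$ embed, Hecke equivariantly, into
$\cO(J^2)\otimes K$.
\end{theorem}

\begin{theorem}\label{class}
Assume that $p$ splits completely in $F$. Let $r\geq 1$, $w$ and $\cV$ be arbitrary.

1) A form $g\in M^r(w,\cV)$ is Hecke-finite if and only if $\Delta^Ng$ is
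pluriharmonic for some $N\geq 0$.

2) Every $\d$-eigenform has the same eigenvalues as some classical eigenform on $X$.

3) Every eigenspace of $\bT$ in $M^r(w,\cV)\otimes\bar K$ has finite dimension.
\end{theorem}

\begin{remark}
Proposition \ref{pluri} describes the pluriharmonic forms. Its proof shows that
their highest nonvanishing Bol derivatives are partial Frobenius twists of
algebraic sections of automorphic bundles. In this sense they are sums of
iterated Eichler integrals.
\end{remark}

\subsection{Results for inert primes}\label{setinert}
Assume that $p$ is inert in $F$. Number the embeddings so that
$\tau_{j+1}=\phi\circ\tau_j$, with indices modulo $d$. Let $\Sigma=\{0\}$, so that
$X$ is a curve. Let $r=2m$ with $2\leq r\leq d-1$, and assume that exactly $m$ of
$s_1,\dots,s_r$ equal $2$. This can be arranged by scaling the Hermitian form,
which does not change $G$. Set
\[s'_j=1\quad(0\leq j\leq r),\qquad s'_j=s_j\quad(r<j<d).\]
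Since $\sum s_j'=\sum s_j$, there is a Hermitian plane $V'$ of signature $s'$
isomorphic to $V$ at all finite places. Let $X'$ be its Shimura variety of level
$U$. It has dimension $r+1$, and Hodge lines $\omega'_0,\dots,\omega'_r$.

In Section 7 we define an open formal subscheme $J^1_{\circ}\subset J^1$, stable
under $G(\bA^p_f)$. Modulo $p$ it omits at most one point from each fiber of
$J^1\ra\hat X$. Let $J^r_{\circ}$ be its preimage in $J^r$.

\begin{theorem}\label{inert}
There is a morphism $\Psi:J^r_{\circ}\ra\hat X'$, compatible with the action of
$G(\bA^p_f)$, which is an open immersion on rigid generic fibers. On the generic
fiber there are equivariant isomorphisms $\Psi^*\omega'_j\simeq\phi^{j*}\omega_0$
for $0\leq j\leq r$.
\end{theorem}

\begin{corollary}\label{hilb}
Let $d\geq 3$ be odd, let $r=d-1$, and let $V'$ be split. The quaternion algebra
of $X$ is then split at all finite places. Let $f$ be a Hilbert eigenform of
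level prime to $p$ and of any weight $(k_0,\dots,k_{d-1})$. For $U$ small enough
there is a $\d$-eigenform on $J^{d-1}_{\circ}$, of weight $w_{i0}=k_i$, with the
same $\bT$-eigenvalues as $f$. If $f$ is cuspidal of weight $(1,\dots,1)$, then no
classical form on $X$ has these eigenvalues.
\end{corollary}

\begin{remark}
1) For example, take $F=\bQ(\cos(2\pi/7))$ and $p\not\equiv 0,\pm1$ mod $7$. The
second jet spaces of congruence Hurwitz curves of sufficiently deep level prime
to $p$ are then generically open in Hilbert modular threefolds.

2) We do not claim that the forms of Corollary \ref{hilb} extend to all of
$J^{d-1}$. We have no classification of $\d$-eigenforms at primes that are not
totally split.
\end{remark}

\section{Review of Serre--Tate and Rapoport--Zink}

We write $\bar X$ for the special fiber of $X$. The following facts are known.

\begin{theorem}\label{known}
1) The components of $\bar X$ correspond to those of $X_{\bar K}$, and
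$G(\bA_f^p)$ acts transitively on the components of the tower
\cite{lan}, \cite[Lemma 2.2.5]{kis}.

2) The space $M^0(k,\cV)$ is finite dimensional and consists of algebraic
sections.

3) All Newton strata of $\bar X$ are nonempty \cite{VW}. So, by 1), if $p$
splits completely then every component of $\bar X$ contains an ordinary point
and a basic point.

4) Let $\bar x$ be a basic point, and let $I$ be the derived group of its group
of self quasi-isogenies. Then $I$ is the norm one group of a totally definite
quaternion algebra over $F$, and $I(\bA^p_f)=G^1(\bA^p_f)$
\cite[Theorem 6.30]{RZ}.
\end{theorem}

Assertion 2 follows from formal GAGA if $X$ is proper. Otherwise $X$ has dimension
$d\geq 2$, and one first applies Koecher's principle over the rings $R/p^n$
\cite{koe}.

\begin{lemma}\label{modify}
Let $x$ be a point of $\hat X$ with values in a quasi-compact $p$-adic formal
scheme $S$. Let $\cG'$ be a $p$-divisible group over $S$ with an $\cO_F$-action of
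signature $s$. Let $\rho:\cG_x\ra\cG'$ be an $\cO_F$-linear quasi-isogeny modulo
$p$. Then there is a unique point $x'\in\hat X(S)$ with $\cG_{x'}=\cG'$ such that
$\rho$ comes from a $p$-power quasi-isogeny $A_x\ra A_{x'}$ modulo $p$ respecting
all structures. The construction commutes with $G(\bA_f^p)$. If $\cG'$ has the
signature $s'$ of \ref{setinert}, the same holds with $x'\in\hat X'(S)$.
\end{lemma}

\begin{proof}
Modulo $p$, modify $A_x$ by $\rho$ on $A_x[v^{\infty}]$ and by the inverse dual of
$\rho$ on $A_x[\bar v^{\infty}]$. The polarization stays prime to $p$, and the
level structure is carried along. Lift by the Serre--Tate theorem, using
$\cG'\times\cG'^{\vee}$.
\end{proof}

{\it From here to the end of Section 6, $p$ splits completely in $F$.} Then
$\cG=\prod_j\cG_j$, where $\cG_j$ has height $2$ and dimension $s_j$. Unless stated
otherwise, $j$ ranges over $\Sigma$.

Fix $\bar x\in X(\Fp)$. Let $\cM_j$ be the generic fiber of the Rapoport--Zink
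space of $\cG_{j,\bar x}$ \cite{RZ}. It is a disjoint union of open unit disks,
one for each isomorphism class of quasi-isogenies from $\cG_{j,\bar x}$ over $\Fp$.
Lemma \ref{modify} gives a map
\[\Theta:\prod_j\cM_j\ra J^0_K,\]
which identifies each component with a residue polydisk. The bundle $\Theta^*H_j$
is constant with its connection, and the Hodge line defines an \'etale period map
$\cM_j\ra\bP^1$.

The part of $J^r_K$ above $\bar x$ is a product $\cJ=\prod_j\cJ_j$ of jet spaces of
disks. In terms of Witt vectors of length $r+1$ \cite{bor},
\[\cJ_j(C)=\{(a_0,\dots,a_r)\in W_{r+1}(\cO_C)\ |\ |a_0|<1\}.\]
The group $\phi^{i*}\cG_j$, together with the $p^i$-power Frobenius isogeny modulo
$p$, defines a map $y_{ij}:\cJ_j\ra\cM_j$. In a suitable coordinate on the target
disk it is the $i$-th ghost component. Its composite with the period map is
$z_{ij}$.

For $\bi=(i_j)\in\{0,\dots,r\}^{\Sigma}$, apply Lemma \ref{modify} over $J^r$,
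replacing each $\cG_j$ by $\phi^{i_j*}\cG_j$. We obtain a lift of a partial
Frobenius,
\[\pi_{\bi}:J^r\ra\hat X,\qquad \pi_{\bi}^*\omega_j=\omega_{i_jj}.\]
On $\cJ$ it equals $\Theta\circ(y_{i_jj})_j$.

\begin{lemma}\label{descent}
Let $\cE$ be a vector bundle on $J^0_K$. A section of $\pi_{\bi}^*\cE$ on $J^r_K$
that is killed by all $\partial/\partial z_{lj}$ with $l\neq i_j$ is the pull-back
of a unique section of $\cE$.
\end{lemma}

\begin{proof}
On generic fibers $\pi_{\bi}$ is smooth, and these derivations span its relative
tangent bundle. It is bijective on $\Fp$-points of $X$, because Frobenius twisting
is invertible over $\Fp$. So each geometric fiber is a product of fibers of ghost
maps $W_{r+1}(\cO_C)\ra\cO_C$. Such a fiber contains a Teichm\"uller element. It is
also connected: it is a coset of an ideal, so two of its points $a,b$ are joined by
the disk $t\mapsto a+[t](b-a)$, $|t|\leq1$.

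Hence the section is constant on fibers. Its two pull-backs to the reduced space
$J^r_K\times_{J^0_K}J^r_K$ therefore agree, and we conclude by faithfully flat
descent \cite{BG}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\subsection{Integrals over boxes}
By \eqref{KS}, $f$ defines a differential form $\Omega_f$ of top degree with values
in the flat bundle
\[\cW:=\cV\otimes\bigotimes_j({\rm Sym}^{k_j-2}H_j\otimes\det H_j).\]
On $\prod\cM_j$ this bundle is constant, say with fiber $W$. Choose an analytic
function $Q:\prod\cM_j\ra W$ with $(\prod_jd_j)Q=\Theta^*\Omega_f$, where $d_j$ is the
differential along $\cM_j$. Suppose that, for each $j$, $D_j$ is a divisor on
$\cM_j$ of degree zero on every component. Set
\[\int_{\prod D_j}\Omega_f:=Q\Big(\prod_jD_j\Big),\]
where $Q$ is extended linearly to zero cycles. This does not depend on $Q$.
Indeed, on each polydisk two choices differ by a sum of functions each of which
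omits one variable.

Let $\mathcal T\subset J^0_K\times J^0_K$ be the tube of the diagonal. It consists
of the pairs $x'=(x'_j)$, $x''=(x''_j)$ lying in the same residue polydisk. For
such a pair set
\[{\rm Box}(x',x''):=\int_{\prod([x''_j]-[x'_j])}\Omega_f\ \in\cW_{x'}.\]

\begin{lemma}\label{box}
The section ${\rm Box}$ is rigid analytic on $\mathcal T$.
\end{lemma}

\begin{proof}
View the completion of $\hat X\times\hat X$ along the diagonal as a formal scheme
over the first factor. By the Serre--Tate theorem it is the fiber product of the
deformation spaces of the $\cG_j$. Each of these is a retract of the product, so
it is formally smooth, of relative dimension one by \eqref{KS}. Locally on
$\hat X$, then, $\mathcal T$ is a relative open polydisk with one coordinate $t_j$
for each $\cG_j$, and the diagonal is $t=0$.

Since $F$-crystals are convergent, parallel transport identifies the two
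pull-backs of $\cW$ on all of $\mathcal T$. So $\Omega_f$ restricts on the fibers to
$a(t)\prod dt_j$, with $a$ convergent on the open polydisk. The section
${\rm Box}$ is the termwise integral of $a$ from $0$ in each variable, and this
also converges.
\end{proof}

\subsection{The congruence cycle}
For $y\in\cM_j$, let $T_j[y]=\sum_L[y/L]$, where $L$ runs over the $p+1$ subgroups
of order $p$ of the corresponding $p$-divisible group. Let $S_jy$ be the quotient
of $y$ by its $p$-torsion. For a point $\xi$ of $J^2_K$ above $\bar x$ put
\begin{equation}\label{cycle}
D_j(\xi):=[y_{2j}]-T_j[y_{1j}]+p\,[S_jy_{0j}].
\end{equation}

This divisor has degree zero on every component of $\cM_j$. Suppose first that
$\cG_{j,\bar x}$ is ordinary. The multiplicative subgroup $L$ reduces to the kernel
of Frobenius, so $y_{1j}/L$ lies in the component of $y_{2j}$. The other $p$
subgroups reduce to the kernel of Verschiebung, and give points in the component
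of $S_jy_{0j}$. If $\cG_{j,\bar x}$ is supersingular, all the points lie in the
unique component of height $2$.

We may therefore define
\[\mathcal I(\xi):=\int_{\prod D_j(\xi)}\Omega_f\ \in\cW_{\xi}.\]

\begin{proposition}\label{analytic}
$\mathcal I$ is a rigid analytic section of $\cW$ on $J^2_K$.
\end{proposition}

\begin{proof}
Let $\nu_j$ be the valuation, truncated at $1$, of the Hasse invariant of $\cG_j$.
Fix a small rational $\epsilon>0$. For $S\subset\Sigma$, let $J_S\subset J^2_K$ be
defined by $\nu_j\leq\epsilon$ for $j\in S$ and $\nu_j\geq\epsilon$ for $j\notin S$.
These finitely many quasi-compact opens form an admissible covering. So it is
enough to work on one $J_S$. We may also pass to a finite \'etale cover on which
the subgroups $L$ are labelled.

For $j\in S$, the group $\phi^*\cG_j$ has a canonical subgroup $L_0$, which varies
analytically and is the multiplicative subgroup at ordinary points \cite{far}.
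Write
\[\begin{array}{ll}
D_j=([y_{2j}]-[y_{1j}/L_0])+\sum_{L\neq L_0}([S_jy_{0j}]-[y_{1j}/L])&(j\in S),\\[2mm]
D_j=([y_{2j}]-[S_jy_{0j}])+\sum_{L}([S_jy_{0j}]-[y_{1j}/L])&(j\notin S).
\end{array}\]
In each parenthesis the two points lie in the same component of $\cM_j$.

Expanding $\prod D_j$, we find that $\mathcal I$ is a finite sum of terms
${\rm Box}(x',x'')$, transported from $\cW_{x'}$ to $\cW_{\xi}$. The maps $x'$ and
$x''$ are obtained from maps $\pi_{\bi}$ by isogenies, so they are analytic, and
the pair lands in $\mathcal T$. The transport is given by Frobenius and by these
isogenies, so it is analytic too. Now apply Lemma \ref{box}.
\end{proof}

Let $f^{\sharp}$ be the image of $\mathcal I$ under the map induced by the
projections $H_j\ra H_j/\omega_j=\omega_j^{-1}\otimes\det H_j$. By Proposition
\ref{analytic} it lies in the space named in Theorem \ref{sharp}. The cycles
\eqref{cycle} do not involve the level structure, so $f\mapsto f^{\sharp}$ commutes
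with $G(\bA^p_f)$.

Only the first term of \eqref{cycle} depends on $z_{2j}$. Hence, in the charts of
\ref{cov},
\[\Big(\prod_j\frac{\partial}{\partial z_{2j}}\Big)f^{\sharp}
=\pm\prod_j(z_{2j}-z_{0j})^{k_j-2}\cdot\pi_{(2,\dots,2)}^*f.\]
So $f^{\sharp}=0$ implies $f=0$, and Theorem \ref{sharp} is proved.

\begin{remark}
With one variable and $k=2$, the cycle \eqref{cycle} gives
$(\phi^2-a_p\phi+p)\int f$ for an eigenform with trivial character. Up to a factor
$p$, this is Buium's expansion of $f^{\sharp}$ in \cite{eigen}.
\end{remark}

\section{Casimir operators}

We first prove a variant of the results of \cite{DPS}, following the method of
\cite{pan}. Let $I$ be as in Theorem \ref{known}, let $U^1=U\cap G^1(\bA^p_f)$, and
set
\[Z:=I(\bQ)\backslash I(\bA_f)/U^1.\]
Let $\Gamma\subset I(\bQ_p)$ be a deep principal congruence subgroup. Then $Z$ is a
finite union of free $\Gamma$-orbits. Let $\cA$ be the Banach space of functions
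$Z\ra\bQ_p$ that are given on each orbit by a restricted power series in
exponential coordinates. The algebra $\bT$ and the Casimir elements $\Cas_j$ of
${\rm Lie}\,I(\bQ_p)$ act on $\cA$ by commuting bounded operators.

\begin{lemma}\label{sen}
There is a monic polynomial $P$, with coefficients in the norm closure of
$\bT[1/p]$ in ${\rm End}(\cA)$, such that $P(\Cas_j)=0$ for all $j$.
\end{lemma}

\begin{proof}
The functions that are algebraic on each orbit are dense in $\cA$. They are the
classical automorphic forms on $I$. So over $\bar\bQ_p$ they are spanned by common
eigenvectors of $\bT$ and the $\Cas_j$.

Take such an eigenvector, of type ${\rm Sym}^{n_j}$ at $j$, so that
$\Cas_j=(n_j+1)^2$ on it. There is a three dimensional representation of
${\rm Gal}(\bar F/F)$, unramified outside a fixed finite set, with
\begin{equation}\label{trace}
{\rm tr}({\rm Frob}_{\mathfrak q})=(T(\mathfrak q^2)+1)/N\mathfrak q,
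\end{equation}
whose Hodge--Tate weights at the $j$-th prime above $p$ are $0,\pm(n_j+1)$. To see
this, extend the automorphic representation to the unit group of the quaternion
algebra, transfer it to $GL_2$, and take the adjoint lift \cite{GJ}. If the lift
is cuspidal, it is regular algebraic and self-dual, and
\cite[Theorem 2.1.1]{BLGGT} applies. The dihedral and one dimensional cases
follow from class field theory.

Let $\cA^{\circ}$ be the unit ball of $\cA$. With respect to the orbits, a Hecke
operator is a matrix whose entries are sums of left translations by elements of
$\Gamma$. Modulo $p^n$ these translations form a finite group. So $\bT$ has finite
image in ${\rm End}(\cA^{\circ}/p^n)$, and its norm closure $\hat\bT$ is profinite.
It is semilocal, because the open ideal
$\mathfrak a:=\ker(\hat\bT\ra{\rm End}(\cA^{\circ}/p))$ is topologically nilpotent.

By density, the classical eigenvalues embed $\hat\bT$ in a product of fields. By
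\eqref{trace}, Chebotarev's theorem and compactness, we get a continuous three
dimensional pseudocharacter with values in $\hat\bT$. Its values generate $\hat\bT$
topologically, so $\hat\bT$ is Noetherian \cite{che}. The action on $\cA$ then
extends to the affinoid algebra
\[\cO:=\hat\bT[\mathfrak a/p]^{\wedge}[1/p],\]
in which $\bT[1/p]$ is dense.

By \cite[Lemma 7.8.11]{BC} there is a proper surjective map $Y\ra{\rm Sp}\,\cO$ such
that the pseudocharacter is the trace of a continuous representation on a vector
bundle on $Y$. The characteristic polynomial of its Sen operator at the $j$-th
prime has coefficients in $\cO(Y)$ \cite{sen}. Let $c_j\in\cO(Y)$ be half the sum
of the squares of its roots. Above a classical point $c_j=(n_j+1)^2$. Since $Y$ is
proper over ${\rm Sp}\,\cO$, the ring $\cO(Y)$ is finite over $\cO$. So some monic
$P\in\cO[t]$ kills all the $c_j$. Then $P(\Cas_j)$ kills all classical
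eigenvectors, and hence all of $\cA$.
\end{proof}

\begin{proposition}\label{casimir}
Fix $r,w,\cV$ and a character $\lambda:\bT\ra\bar K$. There is a monic
$P_{\lambda}\in C[t]$ such that, for all $j$, every generalized
$\lambda$-eigenvector in $M^r(w,\cV)\otimes\bar K$ is killed by a power of
$P_{\lambda}(\Cas_j)$.
\end{proposition}

\begin{proof}
Let $g$ be such a vector and let $\bar x$ be a basic point. For
$a\in I(\bA^p_f)$, the translate $\bar xa$ has the same $p$-divisible group as
$\bar x$. So we may regard the restriction of $g$ above $\bar xa$ as a section
$g_a$ on $\cJ$. Let $U_p\subset I(\bQ_p)$ be the compact open subgroup acting by
automorphisms of $\cG_{\bar x}$. It acts continuously on $\cJ$ and on our bundles,
and
\[g_{\gamma a}=\gamma g_a\qquad(\gamma\in I(\bQ)\cap U_p).\]
By weak approximation $I(\bQ_p)=I(\bQ)U_p$. So for $\xi\in\cJ(C)$ the formula
\[g^{\xi}(u,a):=(u^{-1}g_a)(\xi),\qquad u\in U_p,\ a\in I(\bA_f^p),\]
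defines a function on $Z$ with values in the fiber at $\xi$. The map
$g\mapsto g^{\xi}$ commutes with $\bT$.

Choose a small closed polydisk $\cU\subset\cJ$ on which the $z_{ij}$ are
coordinates. A deep enough $\Gamma$ preserves $\cU$. The period maps are
equivariant, so $\Gamma$ acts on $\cU$ by M\"obius transformations. After
shrinking $\Gamma$ this action is rigid analytic. Both $\cU$ and $\Gamma$ are
independent of $g$. For $\xi\in\cU(C)$ the components of $g^{\xi}$ then lie in
$\cA\hat\otimes C$, and $\Cas_j(g^{\xi})=(\Cas_jg)^{\xi}$.

If $\lambda$ does not occur in $\cA\hat\otimes C$, then $g$ vanishes on $\cU$ and we
take $P_{\lambda}=1$. Otherwise $\lambda$ extends continuously to the coefficients
$b_n$ of the polynomial $P$ of Lemma \ref{sen}. Let $P_{\lambda}$ be the
specialization of $P$. Then
\[P_{\lambda}(\Cas_j)=\sum_n(\lambda(b_n)-b_n)\Cas_j^n.\]
The commuting operators $\lambda(b_n)-b_n$ are nilpotent on $g^{\xi}$, with exponent
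bounded independently of $\xi$. So a power of $P_{\lambda}(\Cas_j)$ kills $g$ on
$\cU$, and hence on the component of $J^r_K$ containing $\cU$. Finally, choose a
basic point in each component of $\bar X$ and multiply the resulting polynomials.
\end{proof}

The ordinary points give a constraint in the opposite direction.

\begin{lemma}\label{bound}
Let $g$ be a nonzero $\d$-modular form of weight $w$, with coefficients in $C$.
Suppose that $P(\Cas_j)g=0$ for some $j$ and some $P\in C[t]$. Then there is an
integer $n\geq 0$ with
\[P\Big(\big(\sum_iw_{ij}+2n-1\big)^2\Big)=0.\]
\end{lemma}

\begin{proof}
Choose an ordinary point in a component on which $g\neq0$. Let $\xi$ be the jet of
its canonical lift. Frobenius preserves the Hodge lines of a canonical lift, so
$z_{0j}=\dots=z_{rj}$ at $\xi$. In the completed local ring at $\xi$, let
$\mathfrak b$ be the ideal generated by the differences $z_{ij}-z_{0j}$,
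$1\leq i\leq r$. The expansion of $g$ is nonzero. So it lies in $\mathfrak b^n$ but
not in $\mathfrak b^{n+1}$, for some $n$.

A vector field $a(z)\,d/dz$ in the $j$-th copy of $\mathfrak{sl}_2$ acts on
expansions by
\[\sum_i\Big(a(z_{ij})\frac{\partial}{\partial z_{ij}}
+\frac{w_{ij}}{2}a'(z_{ij})\Big).\]
Its derivation part multiplies $z_{ij}-z_{0j}$ by $a'(z_{0j})$ modulo
$\mathfrak b^2$. Hence it acts on $\mathfrak b^n/\mathfrak b^{n+1}$ as it does on
sections of weight $\sum_iw_{ij}+2n$ in the single variable $z_{0j}$. So $\Cas_j$
acts on this quotient by the scalar $(\sum_iw_{ij}+2n-1)^2$.
\end{proof}

\section{Proof of Theorem \ref{class}}

\begin{proposition}\label{pluri}
Let $\cP\subset M^r(w,\cV)$ be the space of pluriharmonic forms. It has a finite
Hecke stable filtration whose graded pieces embed, Hecke equivariantly, into
spaces of classical forms. In particular $\dim\cP<\infty$.
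\end{proposition}

\begin{proof}
Write $w_{ij}=-n_{ij}$. For $S\subset\Sigma$ and $\bi\in\{0,\dots,r\}^S$, set
$B_{S,\bi}:=\prod_{j\in S}B_{i_jj}$. Let $\cP_t\subset\cP$ be the subspace killed by
all $B_{S,\bi}$ with $|S|>t$. Then $\cP_{-1}=0$ and $\cP_{|\Sigma|}=\cP$.

Let $g\in\cP_t$ and $|S|=t$, and put $h=B_{S,\bi}g$. Call a pair $(l,j)$
{\it passive} unless $j\in S$ and $l=i_j$. We have $B_{lj}h=0$ for every passive
pair. For $j\in S$ this holds because $g$ is pluriharmonic, and for $j\notin S$
because $g\in\cP_t$. So $h$ is locally a polynomial of degree at most $n_{lj}$ in
each passive variable $z_{lj}$.

Taking the Taylor polynomial of degree $n$ is an injective equivariant
differential operator from sections of weight $-n$ on $\bP^1$ to sections of the
constant bundle ${\rm Sym}^nH^{\vee}$. Apply it to $h$ in all passive variables. We
get a section of
\[\bigotimes_{j\in S}\omega_{i_jj}^{\,n_{i_jj}+2}\otimes
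\bigotimes_{(l,j)\ {\rm passive}}{\rm Sym}^{n_{lj}}H_j^{\vee}\otimes\cV',\]
where $\cV'$ is a coefficient bundle. This section is constant in the passive
variables.

Put $i_j=0$ for $j\notin S$. The displayed bundle is $\pi_{\bi}^*\cE_{S,\bi}$, where
$\cE_{S,\bi}$ is defined by the same formula with $\omega_j$ in place of
$\omega_{i_jj}$. By Lemma \ref{descent} the section descends. We obtain an
equivariant injection
\[\cP_t/\cP_{t-1}\ra\bigoplus_{|S|=t,\ \bi}H^0(J^0_K,\cE_{S,\bi}).\]
The Hodge filtrations give $\cE_{S,\bi}$ an equivariant filtration with graded
pieces of the form $\omega^k\otimes\cV''$. We conclude by the left exactness of
$H^0$ and Theorem \ref{known}, 2).
\end{proof}

Now let $g\in M^r(w,\cV)\otimes\bar K$ be a generalized $\lambda$-eigenvector. Fix
$j$ and $i\neq l$. For $N$ large consider
\[h:=B_{ij}B_{lj}(\Delta_{ilj}^Ng).\]
The sum of the weights of $h$ in the variables $z_{0j},\dots,z_{rj}$ is
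\[2N+4-w_{ij}-w_{lj}+\sum_{a\neq i,l}w_{aj},\]
which tends to infinity with $N$. Our operators commute with $\Cas_j$. So by
Proposition \ref{casimir} a power of $P_{\lambda}(\Cas_j)$ kills $h$. Since
$P_{\lambda}$ has finitely many roots, Lemma \ref{bound} shows that $h=0$ for all
$N\geq N_0$, where $N_0$ depends only on $\lambda,r,w,\cV$. With
$\partial_i=\partial/\partial z_{ij}$, this says
\[\partial_i^{\,1-w_{ij}+N}\partial_l^{\,1-w_{lj}+N}(\Delta_{ilj}^Ng)=0.\]

The quotient $\Delta^N/\Delta_{ilj}^N$ is a polynomial of degree $(r-1)N$ in each of
$z_{ij}$ and $z_{lj}$. By the Leibniz rule,
\[\partial_i^{\,1-w_{ij}+rN}\partial_l^{\,1-w_{lj}+rN}(\Delta^Ng)=0.\]
The weights of $\Delta^Ng$ are the $w_{ij}-rN$, so this is the equation
$B_{ij}B_{lj}(\Delta^Ng)=0$. Taking $N$ large enough for all $i,l,j$, we find that
$\Delta^Ng$ is pluriharmonic.

A Hecke-finite form is a finite sum of generalized eigenvectors over $\bar K$. This
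proves one implication of assertion 1. Multiplication by $\Delta^N$ is injective
and Hecke equivariant, so the other implication follows from Proposition
\ref{pluri}. Finally, a single $N$ embeds the whole $\lambda$-eigenspace into a
space $\cP\otimes\bar K$. Proposition \ref{pluri} then gives assertions 2 and 3.

\section{Proof of Theorem \ref{inert}}

We return to the notation of \ref{setinert}. Let ${\rm Fr}:\phi^*H_j\ra H_{j+1}$ be
the crystalline Frobenius. For a section $a$ of $H_j$ over $J^n$, write
$\Phi a:={\rm Fr}(\phi^*a)$, a section of $H_{j+1}$ over $J^{n+1}$. For
$1\leq j\leq d-1$ put $\epsilon_j=s_j/2\in\{0,1\}$. Then $p^{-\epsilon_j}\Phi$ takes
bases of $H_j$ to bases of $H_{j+1}$. If $e,h$ is a basis of $H_0$ with
$e\in\omega_0$, then $p^{-1}\Phi e,\Phi h$ is a basis of $H_1$.

\subsection{The open set}
Let $e_0$ be a local basis of $\omega_0$. Set
\[e_1:=p^{-1}\Phi e_0,\qquad e_{j+1}:=p^{-\epsilon_j}\Phi e_j\quad(1\leq j\leq d-1).\]
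Thus $e_d$ is a section of $H_0$. Let $t$ be an \'etale coordinate on $X$. Let
$\Phi_0$ be the Frobenius attached to the lift $t\mapsto t^p$. Since
$\phi(t)=t^p+p\,\d t$, Taylor's formula gives
\[e_1\equiv p^{-1}\Phi_0e_0+\d t\cdot\Phi_0(\nabla_{d/dt}e_0)\pmod p.\]
By \eqref{KS} the two vectors on the right form a basis of $H_1$. Hence
$e_d\equiv a+(\d t)^{p^{d-1}}b$ modulo $p$, where $a,b$ is a local basis of $H_0$
on $\bar X$.

Let $J^1_{\circ}$ be the locus where $e_0\wedge e_d$ is nonzero modulo $p$. It does
not depend on $e_0$ or on the level structure. The coefficients $e_0\wedge a$ and
$e_0\wedge b$ have no common zero. So $J^1_{\circ}$ omits at most one point of each
fiber over $\bar X$.

\subsection{A second lattice}
We work on $J^n_{\circ}$ with $n$ large. Set
\[h_0:=e_d,\qquad h_1:=\Phi h_0,\qquad
h_{j+1}:=p^{-\epsilon_j}\Phi h_j\quad(1\leq j\leq d-1).\]
Then $e_j,h_j$ is a basis of $H_j$ for $0\leq j\leq d$. Since $e_d=h_0$, we have
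$h_d=ue_0+u'h_0$ with $u$ a unit.

Put $e'_0=p^me_0$ and $h'_0=h_0$. Define $e_j',h_j'$ for $j\leq d$ by
\begin{equation}\label{newfrob}
\begin{array}{lll}
\Phi e'_j=p\,e'_{j+1},&\Phi h'_j=h'_{j+1}&(0\leq j\leq r),\\[1mm]
\Phi e'_j=p^{\epsilon_j}e'_{j+1},&\Phi h'_j=p^{\epsilon_j}h'_{j+1}&(r<j<d).
\end{array}
\end{equation}
Then $e'_j=p^{\alpha_j}e_j$ and $h'_j=p^{\beta_j}h_j$ for integers
$\alpha_j,\beta_j$ with
\begin{equation}\label{exps}
\alpha_0-\beta_0=m,\qquad \alpha_j-\beta_j=\max(m+1-j,-m)\quad(j\geq1).
\end{equation}
Because $\epsilon_1+\dots+\epsilon_r=m$, we get $\alpha_d=0$ and $\beta_d=m$. So
\[e'_d=h'_0,\qquad h'_d=ue'_0+p^mu'h'_0.\]
Let $H'_j\subset H_j[1/p]$ be the lattice spanned by $e'_j$ and $h'_j$. We have just
shown that $H'_d=H'_0$. Changing $e_0$ multiplies all our vectors by units, so the
$H'_j$ are globally defined.

\begin{lemma}\label{stable}
The lattices $H'_j$ are stable under $\nabla$.
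\end{lemma}

\begin{proof}
Let $b_j$ be the coefficient of $h_j$ in $\nabla e_j$, and $c_j$ that of $e_j$ in
$\nabla h_j$. Since Frobenius is horizontal,
\begin{equation}\label{bj}
b_j=p^{-1}\phi^{j*}b_0,\qquad c_j=p\,\phi^{j*}c_0\qquad(1\leq j\leq d).
\end{equation}
On $1$-forms $\phi^*$ is divisible by $p$, so $p^{j-1}$ divides $b_j$. The relation
$h_0=e_d$ gives $c_0=ub_d$. Hence $p^{d-1}$ divides every $c_j$.

In the basis $e'_j,h'_j$ the diagonal entries of $\nabla$ are unchanged. The other
two entries are $p^{\alpha_j-\beta_j}b_j$ and $p^{\beta_j-\alpha_j}c_j$. Both are
integral, by \eqref{exps} and the inequality $m\leq d-1$.
\end{proof}

The $H'_j$ come from $J^{n-1}_{\circ}$, so $\phi^*$ computes their Frobenius
pull-backs as crystals. By \eqref{newfrob} and Lemma \ref{stable},
$H'=\bigoplus_{j<d}H'_j$ is a Dieudonn\'e crystal with $\cO_F$-action on the special
fiber of $J^n_{\circ}$. Its Hodge filtration lifts to $J^n_{\circ}$: take the line
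spanned by $e'_j$ for $j\leq r$, and $0$ or $H_j'$ for $j>r$, according as $s_j=0$
or $2$.

Over a smooth $\Fp$-scheme the Dieudonn\'e functor is an equivalence \cite{dJ}.
Together with Grothendieck--Messing theory, this gives a $p$-divisible group $\cG'$
of signature $s'$ on $J^n_{\circ}$ and a quasi-isogeny $\cG\ra\cG'$ modulo $p$. Lemma
\ref{modify} now gives an equivariant morphism $\Psi:J^n_{\circ}\ra\hat X'$.

\subsection{The morphism is an open immersion}
By \eqref{KS} for $X'$, the image of $\Psi^*\Omega^1_{X'}$ is spanned by the forms
$p^{\alpha_j-\beta_j}b_j$, $0\leq j\leq r$. Now $b_0$ is a unit times $dt$. By
\eqref{bj}, on the generic fiber these forms are units times
\[dt,\ d\phi(t),\ \dots,\ d\phi^r(t).\]
It follows that $\Psi$ is constant on the fibers of $J^n_{\circ}\ra J^r_{\circ}$,
which are polydisks. This projection has local sections, so $\Psi$ descends to
$J^r_{\circ}$. It also follows that the descended map is \'etale on generic fibers.

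The isomorphisms $H'_j[1/p]\simeq H_j[1/p]$ are horizontal, so they descend as
well. They identify $\Psi^*\omega'_j$ with the line spanned by $e_j$, which is the
image of $\phi^{j*}\omega_0$ under ${\rm Fr}^j$.

An \'etale map that is injective on $\bar K$-points is an open immersion. So let
$\xi,\tilde\xi\in J^r_{\circ}(\cO_L)$ have the same image, where $L/K$ is finite.
Let $x,\tilde x\in X(\cO_L)$ be their projections. Composing the two
quasi-isogenies gives a quasi-isogeny $\rho:A_x\ra A_{\tilde x}$ modulo $p$. It
respects the lines $\omega_0$, since both correspond to $\omega'_0$. The Hodge
filtrations on the other $H_j$ are trivial. So $\rho$ lifts to a quasi-isogeny
$\cG_x\ra\cG_{\tilde x}$ over $\cO_L$.

Let $M=\bigoplus M_j$ and $\tilde M=\bigoplus\tilde M_j$ be the values on $A_{cris}$
of the crystals of $\cG_x$ and $\cG_{\tilde x}$. By \eqref{exps}, $H'_{m+1}$ is a
fixed power of $p$ times $H_{m+1}$. So $\rho$ identifies $M_{m+1}$ with
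$\tilde M_{m+1}$. For every $j$, the module $M_{j+1}$ is generated by $\Phi M_j$ and
$p^{-1}\Phi\,{\rm Fil}^1M_j$. Going once around $\bZ/d\bZ$, we see that $\rho$
identifies $M$ with $\tilde M$. The Tate module of $\cG_x$ is
${\rm Hom}_{{\rm Fil},\Phi}(M,A_{cris})$ \cite[Theorem 7]{fal}. Hence $\rho$ is an
isomorphism, and $x=\tilde x$.

For $1\leq i\leq r$, the points $\phi^i(\xi)$ and $\phi^i(\tilde\xi)$ now lift the
same point modulo $p$. They have the same Hodge line, namely the preimage of
$\omega'_i$ under ${\rm Fr}^i$. By Grothendieck--Messing theory they are equal. The
values of the $\phi^i(t)$ determine those of the $\d^it$, so $\xi=\tilde\xi$. This
proves Theorem \ref{inert}.

\begin{proof}[Proof of Corollary \ref{hilb}]
For small $U$, the form $f$ gives a nonzero section of
$\bigotimes_j(\omega'_j)^{k_j}$ on a component of $X'_{\bar K}$. Extend it by zero.
By strong approximation $\bT$ preserves each component, so this section is an
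eigenvector. By equivariance and Theorem \ref{known}, 1), the open image of $\Psi$
meets every component of $X'$. So the pull-back of the section is nonzero, and it is
the required $\d$-eigenform.

A classical eigenform on the compact curve $X$ gives an automorphic representation
of the unit group of its quaternion algebra. This representation is either one
dimensional, or transfers to a representation of $GL_2$ that is in the discrete
series at $\tau_1$. In both cases its adjoint lift differs at $\tau_1$ from that of
a cusp form of weight one. By \eqref{trace} and strong multiplicity one for
$GL_3$, the two systems of eigenvalues differ.
\end{proof}

\end{document}
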